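\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
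\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Gradient flows and dynamical stability]{Gradient flows and dynamical stability of nearly K\"ahler and nearly parallel $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-parameter families of flows whose stationary points are nearly K\"ahler and nearly parallel $G_2$-structures, and find the exact range in which they are well-posed. The negative gradient flow of Sol\'e-Farr\'e's nearly K\"ahler functional lies at the endpoint of this range: it is not parabolic, yet it has a unique short-time solution for all initial data. The $G_2$ Laplacian coflow lies outside the range, and has no solution for generic smooth initial data.

For large values of the parameter, the Hitchin index is exactly the number of unstable directions other than scaling. In particular, the homogeneous nearly K\"ahler structures on $\C P^3$ and $S^3\times S^3$ are dynamically stable up to scale.
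\end{abstract}
\maketitle

\section{Introduction}

The links of Riemannian cones with holonomy in $G_2$ and $\Spin(7)$ are nearly K\"ahler $6$-manifolds and nearly parallel $G_2$-manifolds, respectively. Both are Einstein, and Hitchin \cite{Hit01} characterised both as critical points of functionals on stable forms. In \cite{SF24}, Sol\'e-Farr\'e introduced two further functionals, $\mathcal{Q}$ and $\mathcal{T}$. He attached to their critical points an integer, the Hitchin index, and showed that it bounds the Einstein co-index from below. His main theorems also assert that the gradient flows of $\mathcal{Q}$ and $\mathcal{T}$ are not parabolic. He left open whether these flows have short-time solutions, and asked whether the first one can be modified to a parabolic flow. We address these questions, and show that the Hitchin index is the instability index of a well-posed flow.

Throughout, $M$ is closed, connected and oriented, and $\Delta$ is the non-negative Laplacian. We call a flow \emph{well-posed} if every smooth initial datum has a unique smooth solution for a short time. We call it \emph{generically unsolvable} if the data that have a smooth solution on some non-trivial time interval form a meagre set in the $C^\infty$ topology. In that case, data with no solution are dense.

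In dimension six, the domain of $\mathcal{Q}$ is the space $\U$ of stable $2$-forms $\omega$ such that $d\omega$ is stable, $\omega$ is positive for the almost complex structure of $d\omega$, and $\sigma=\omega^2/2$ is exact. Each $\omega\in\U$ determines an $\SU(3)$-structure $(\omega,\rho)$ with $d\omega=3\tau_0\rho$ and $\tau_0>0$, and $\mathcal{Q}=\int_M(6\tau_0^2-4)\vol$. For $\eps\in\R$, consider
\begin{equation}\label{flow6}
\partial_t\sigma=d\big(\tau_0^{\eps}\,\widehat{d\omega}\big)+12\sigma\;,
\end{equation}
where the hat denotes the Hitchin dual. For $\eps=0$ this is the negative gradient flow of $\mathcal{Q}$ for the indefinite pairing $\frac13\int_M\alpha\wedge\beta\wedge\omega$. Its time reversal, $\partial_t\sigma=\Delta\sigma-12\sigma$, is the nearly K\"ahler Laplacian flow of \cite{SF24}.

\begin{theorem*}The flow \eqref{flow6} on $\U$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
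\item It is well-posed for $\eps\geq0$, and its stationary points are then exactly the nearly K\"ahler structures. For $\eps>0$ it is strongly parabolic after a DeTurck trick (cf.\ Prop.\ \ref{evol6}, Prop.\ \ref{deturck} and Thm.\ \ref{wellposed}).
\item It is generically unsolvable for $\eps<0$. Its time reversal is generically unsolvable for every $\eps$ (cf.\ Thm.\ \ref{illposed}).
\item At a nearly K\"ahler structure other than the round sphere, and for $\eps$ above an explicit threshold, the number of unstable directions modulo diffeomorphisms is the Hitchin index plus one. The extra direction is scaling (cf.\ Thm.\ \ref{dynamics}).
\item For such $\eps$, any $\omega$ close to the homogeneous structure on $\C P^3$ or $S^3\times S^3$ has a rescaling that flows to that structure, modulo diffeomorphisms (cf.\ Cor.\ \ref{homog}).
\end{enumerate}
\end{theorem*}

In dimension seven, a closed positive $4$-form $\psi=*\phi$ has $d\phi=4\tau_0\psi+*\tau_3$. The functional $\mathcal{T}=\int_M(7\tau_0^2-5)\vol$ is defined on the space $\V$ of exact positive $4$-forms, which carries the pairing $(d\eta,d\eta')\mapsto\int_M\eta\wedge d\eta'$. For $\eps,A\in\R$, consider
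\begin{equation}\label{flow7}
\partial_t\psi=\Delta\psi+d\big((A-7(1+\eps)\tau_0)\,\phi\big)\;.
\end{equation}
The case $\eps=-1$, $A=0$ is the Laplacian coflow, introduced with the opposite sign by Karigiannis, McKay and Tsui \cite{KMT12}. The case $\eps=1$ is Grigorian's modified coflow \cite{Gri13}.

\begin{theorem*}On the closed positive $4$-forms in any cohomology class, the following holds.
\begin{enumerate}[label=(\roman*)]
\item The flow \eqref{flow7} is well-posed for $\eps\geq0$ (cf.\ Thm.\ \ref{wellposed}). On $\V$, the case $\eps=0$, $A=3$ is the negative gradient flow of $\mathcal{T}-7\int_M(\tau_0-1)^2\vol$ (cf.\ Prop.\ \ref{fixed7}).
\item It is generically unsolvable for $\eps<0$, and its time reversal is generically unsolvable for every $\eps$. In particular, the Laplacian coflow is generically unsolvable, with either sign (cf.\ Thm.\ \ref{illposed}).
\item The gradient flow of $\mathcal{T}$ is generically unsolvable in both time directions, on an open subset of $\V$ containing all nearly parallel structures (cf.\ Prop.\ \ref{Tflow}).
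\item For $\eps\geq 0$ and $A=3+7\eps$, the stationary points of \eqref{flow7} in $\V$ are exactly the nearly parallel structures. For $\eps$ above an explicit threshold, a non-round one has as many unstable directions as its Hitchin index plus one (cf.\ Prop.\ \ref{fixed7} and Thm.\ \ref{dynamics}).
\end{enumerate}
\end{theorem*}

Grigorian \cite{Gri13} showed that the Laplacian coflow is not weakly parabolic, and proved well-posedness for $\eps=1$. Our argument for $\eps>0$ is a variant of his and of that of Bryant and Xu \cite{BX11}. Failure of parabolicity does not by itself rule out solutions, as the case $\eps=0$ shows, and short-time existence for the coflow is recorded as an open problem in \cite{LS25} and \cite{DP26}. Lotay and Stein \cite{LS25} studied linear stability for a different normalisation of the modified coflow. Our computation on $\Omega^4_{27}$ parallels theirs.

The factor $\tau_0^\eps$ in \eqref{flow6} is modelled on the Type IIA flow \cite{FPPZ21}, and on a regularisation that Fei and Phong \cite{FP21} proposed for the Hitchin gradient flow on a symplectic manifold. They left short-time existence for the latter flow open. We prove it in Appendix \ref{symplectic}. The Riemannian analogue of the case $\eps=0$ is the Schouten flow, which Catino and Mantegazza \cite{CM26} recently solved by passing to an extended system. We use instead energy estimates that are uniform as $\eps\to0$. For $\eps<0$, the same estimates force a difference of two energies to blow up, and Baire's theorem then gives non-existence. The uniqueness proof follows Kotschwar's energy method \cite{Kot14}.

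\section{Stable forms and evolution systems}\label{setup}

We treat both dimensions at once. Write $\vartheta$ for the $4$-form $\sigma$ or $\psi$, and write the flow as $\partial_t\vartheta=E(\vartheta)$. In both cases the space of data is open in a Fr\'echet space of closed $4$-forms, or in a translate of one. Let $s$ denote the structure $(\omega,\rho)$ or $\phi$, let $\nabla$ be its Levi-Civita connection, and put $u=\tau_0$. We single out two tensors $\Theta,\Xi$ and three lists of tensors:
\[
\begin{array}{c|c|c|c|c|c}
\dim M&\Theta&\Xi&W_0&W_1&W_2\\ \hline
6&d(u\hr)&\Rm&u,\Theta&W_0,\nabla u&W_1,\nabla^2u,\nabla\Theta,\Xi\\
7&\Rm&d\phi&u,\Theta,\Xi&W_0,\nabla u,\nabla\Xi&W_1,\nabla^2u,\nabla\Theta,\nabla^2\Xi
\end{array}
\]
The symbol $\Phi_j$ stands for any tensor that is a smooth equivariant function of $s$, $W_j$ and $\eps$, where $u>0$ in dimension six. The symbol $\diamond$ stands for any linear combination of metric contractions. The intrinsic torsion is determined by $W_1$, so
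\[
\nabla s=\Phi_1\;,\qquad \nabla\Phi_0=\Phi_1\diamond\nabla\Theta+\Phi_1\;,\qquad\nabla\Phi_1=\Phi_2\;,\qquad\Rm=\Phi_2\;.
\]
The next two sections show that both flows satisfy
\begin{align}
\partial_ts&=\Phi_1\diamond\nabla\Theta+\eps\Phi_2+\Phi_1\;,\label{E1}\\
\partial_t\Theta&=-\nabla^*(a\nabla\Theta)+\Phi_2\;,\label{E2}\\
\partial_tu&=-\eps\nabla^*(\kappa\nabla u)+\eps\Phi_1+\Phi_0\;,\label{E3}\\
\nabla^*\nabla\Xi&=\nabla\diamond\Psi+\Rm\diamond\,\Xi\;.\label{E4}
\end{align}
In dimension six, $a=2\kappa=u^\eps$ and $\Psi=\nabla\Ric$, and $\Ric$ is a smooth function of $(s,u,\nabla u,\nabla^2u,\Theta,\nabla\Theta)$. In dimension seven, $a=\kappa=1$ and $\Psi$ is a smooth function of $(s,u,\nabla u,\Theta,\Xi)$.

We also need the symbol of the linearisation $DE$. We use the convention that $-\Delta$ has symbol $-|\xi|^2$. In each dimension we will define a first order operator $G_\vartheta$, whose image is $\G=\{\lie_X\vartheta\}$ when $d\vartheta=0$. For a unit covector $\xi$, let $N_\xi$ be the image of its symbol. We will find an orthogonal splitting $\xi\wedge\Lambda^3=N_\xi\oplus S_\xi\oplus T_\xi$ on which the principal symbols act as follows:
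\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&DE\ (\text{order }2)&\delta u\ (\text{order }1)&\delta\Theta\ (\text{order }2)\\ \hline
N_\xi&0&&\\
S_\xi&-\eps\kappa&\text{injective}&0\\
T_\xi&-a&0&\text{injective}
\end{array}
\end{equation}

\section{Nearly K\"ahler structures}

Let $(\omega,\rho)$ be an $\SU(3)$-structure, so that $\vol=\omega^3/6=\rho\wedge\hr/4$. For a $4$-form $\chi$, let $\K\chi$ be the $2$-form with $\K\chi\wedge\omega=\chi$. Thus $\delta\omega=\K\,\delta\sigma$. The derivative $\I$ of $\rho\mapsto\hr$ equals $*$ on $\Lambda^3_{1\oplus1}\oplus\Lambda^3_6$ and $-*$ on $\Lambda^3_{12}$, and the volume form $\frac12\rho\wedge\hr$ has derivative $\delta\rho\wedge\hr$ \cite{Hit00}. Equivariance gives $\I\lie_X\rho=\lie_X\hr$, and likewise for $u\rho$. For $\tau\in\Lambda^2_8$ we have $*\tau=-\tau\wedge\omega$, and
\begin{equation}\label{alg}
(X\lrcorner\rho)\wedge\omega=X\wedge\hr\;,\qquad(X\lrcorner\rho)\wedge\hr=2X\lrcorner\vol\;,\qquad\I(\xi\wedge X\lrcorner\rho)=\xi\wedge X\lrcorner\hr\;.
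\end{equation}

Let $\omega\in\U$. The form $d(u\rho+iu\hr)=i\Theta$ is imaginary and has no $(1,3)$-part, so $\Theta$ has type $(2,2)$. Differentiating $\omega\wedge u\hr=0$ gives its trace, and we find
\begin{equation}\label{Theta}
\Theta=-4u^2\sigma+u\tau\wedge\omega\;,\qquad\tau\in\Omega^2_8\;.
\end{equation}
The structure is nearly K\"ahler when $u=1$ and $\tau=0$.

\subsection{The evolution equations}
\begin{proposition}\label{evol6}
Solutions of \eqref{flow6} satisfy \eqref{E1}--\eqref{E4}. For $\eps\geq0$, the stationary points are the nearly K\"ahler structures.
\end{proposition}
\begin{proof}
Put $v=u^\eps$ and $q=6(1-u^2v)$. The flow reads $\partial_t\sigma=3\,dv\wedge u\hr+3v\Theta+12\sigma$. By \eqref{alg} and \eqref{Theta},
\begin{equation}\label{beta}
\beta:=\partial_t\omega=3u\nabla v\lrcorner\rho+q\omega+3uv\tau\;.
\end{equation}
For $\eps\geq 0$, this vanishes exactly when $u=1$ and $\tau=0$.

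We have $\partial_t\vol=3q\vol$ and $\partial_t(u\rho)=\frac13d\beta$. The $3$-form $u\rho$ has volume form $2u^2\vol$, so
\[
\partial_t(2u^2\vol)=\tfrac13\big(d(\beta\wedge u\hr)-\beta\wedge\Theta\big)=\big(2\dv(u^2\nabla v)+4u^2q+u^2v|\tau|^2\big)\vol\;.
\]
Therefore
\[
\partial_tu=\frac{\eps}{2u}\dv(u^{1+\eps}\nabla u)-\frac12uq+\frac14uv|\tau|^2\;,
\]
which is \eqref{E3}. Equation \eqref{E1} follows from \eqref{beta} and $u\,\partial_t\rho=\frac13d\beta-(\partial_tu)\rho$.

Next, since $u\rho$ is closed,
\[
\partial_t\Theta=\tfrac13d\I d\beta=\lie_{\nabla v}\Theta+\tfrac13d\I d(q\omega)+d\I d(uv\tau)=d\big(v\,\I d(u\tau)\big)+\Phi_2\;.
\]
Differentiate \eqref{Theta} and the identities $\tau\wedge\rho=\tau\wedge\hr=0$. This shows that the components of $d(u\tau)$ in $\Lambda^3_6$ and $\Lambda^3_{1\oplus1}$ are of the form $\Phi_1$. As $u\tau=-*\Theta-4u^2\omega$, we obtain
\[
\I d(u\tau)=-*d(u\tau)+\Phi_1=-d^*\Theta+\Phi_1\;.
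\]
Since $d\Theta=0$, the Weitzenb\"ock formula gives \eqref{E2}.

Finally, \eqref{E4} is the usual consequence of the second Bianchi identity. The Ricci tensor of an $\SU(3)$-structure is a polynomial in the intrinsic torsion and its first covariant derivative \cite{BV07}, which gives the claim about $\Ric$.
\end{proof}

\subsection{The symbol}
We extend $E$ to all $4$-forms $C^1$-close to a point of $\U$, by defining $u>0$ through $d\omega\wedge\widehat{d\omega}=6u^2\omega^3$. For a $1$-form $\alpha$ and a function $h$, set
\[
G_\sigma(\alpha,h)=d(\alpha\wedge\omega+h\,d\omega)=d\big((\alpha-dh)\wedge\omega\big)\;.
\]
If $d\sigma=0$, this is $\lie_X\sigma$ with $X\lrcorner\omega=\alpha-dh$. The variable $h$ does not enlarge the image of $G_\sigma$, but it does enlarge the image of its symbol.

\begin{proposition}
At every point of $\U$, the symbols are given by \eqref{table}.
\end{proposition}
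\begin{proof}
Let $H=\langle\xi,J\xi\rangle^\perp$, and let $\Lambda^2_-H$ be the primitive $(1,1)$-forms on $H$. Put
\[
N_\xi=(\xi\wedge\Lambda^1\wedge\omega)\oplus\R\,\xi\wedge\rho\;,\qquad S_\xi=\R\,\xi\wedge\hr\;,\qquad T_\xi=\xi\wedge J\xi\wedge\Lambda^2_-H\;.
\]
These are orthogonal, of dimensions $6$, $1$ and $3$, so they span $\xi\wedge\Lambda^3$. The symbol of $\delta u$ is $\ell(\chi)=\frac1{12}*(\xi\wedge\K\chi\wedge\hr)$. With $m(\chi)=\xi\wedge\I(\xi\wedge\K\chi)$, the symbol of $\delta\Theta$ is $-\frac13m$, and that of $DE$ is
\[
\chi\mapsto-u^\eps\big(m(\chi)+3\eps\,\ell(\chi)\,\xi\wedge\hr\big)\;.
\]
If $\chi=\xi\wedge\alpha\wedge\omega$, then $\xi\wedge\K\chi=0$. If $\chi=Y\wedge\hr$, then \eqref{alg} gives $m(\chi)=0$ and $\ell(\chi)=\frac16\langle\xi,Y\rangle$. This covers $\xi\wedge\hr$ and $\xi\wedge\rho=J\xi\wedge\hr$. If $\chi=\xi\wedge J\xi\wedge\gamma\in T_\xi$, then $\K\chi=\gamma$ and $\xi\wedge\gamma\in\Lambda^3_{12}$. So $\ell(\chi)=0$, $\I(\xi\wedge\gamma)=J\xi\wedge\gamma$ and $m(\chi)=\chi$.
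\end{proof}
\begin{remark}
This symbol differs from the one in \cite[App.\ A]{SF24}. The metric depends on $d\omega$, so the variation of $\widehat{d\omega}$ is $\I d\,\delta\omega$ rather than $*d\,\delta\omega$. Our signs agree with the Hessian of $\mathcal{Q}$ computed in the body of that paper.
\end{remark}

\subsection{The linearisation}
Let $(\omega,\rho)$ be nearly K\"ahler and not isometric to the round sphere. Its Hitchin index is
\[
\Ind=\sum_{0<\lambda<12}\dim\mathcal{E}(\lambda)\;,\qquad\mathcal{E}(\lambda)=\{\beta\in\Omega^2_8\mid d^*\beta=0,\ \Delta\beta=\lambda\beta\}\;,
\]
and $\mathcal{E}(12)$ is its space of infinitesimal deformations \cite{SF24}. By \cite[Prop.\ 3.22]{Fos17},
\[
\Omega^4_{exact}=\G\oplus\{d(f\hr)\}\oplus\Omega^4_{8,exact}\;,
\]
and $f$ is determined by $d(f\hr)$. Moreover, $d$ maps coclosed forms in $\Omega^2_8$ to $\Omega^3_{12}$, and coclosed forms in $\Omega^3_{12}$ to $\Omega^4_8$ \cite{Fos17}.
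\begin{proposition}\label{lin6}
Modulo $\G$, the operator $DE$ acts as $f\mapsto6f-\frac\eps2(\Delta-6)f$ on the second summand, and as $12-\Delta$ on the third.
\end{proposition}
\begin{proof}
We have $DE(\chi)=d(\I d\K\chi+3\eps\,\delta u\,\hr)+12\chi$. If $\chi\in\Omega^4_{8,exact}$, then $\K\chi=-*\chi$ and $d\K\chi\in\Omega^3_{12}$. Hence $\delta u=0$ and $d\I d\K\chi=-\Delta\chi$.

If $\chi=d(f\hr)$, then $\K\chi=\nabla f\lrcorner\rho-2f\omega$ and $d\K\chi=\lie_{\nabla f}\rho-2df\wedge\omega-6f\rho$. Since $d\lie_{\nabla f}\hr$ and $d\Omega^3_6$ lie in $\G$, we get $d\I d\K\chi\equiv-6\chi$. The logarithmic variations of $u^2\vol$ and $\vol$ are $-\frac13\Delta f-4f$ and $-6f$, so $\delta u=-\frac16(\Delta-6)f$.
\end{proof}

\section{Nearly parallel $G_2$-structures}

The derivative of $\psi\mapsto\phi$ is the symmetric map $\J=*(\frac34\pi_1+\pi_7-\pi_{27})$, and $\delta\vol=\frac14\phi\wedge\delta\psi$ \cite{Hit00,Bry05}. Let $\psi$ be closed. It is nearly parallel when $u=1$ and $\tau_3=0$. Since $\Delta\psi=d(4u\phi+\tau_3)$, the flow \eqref{flow7} is
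\[
\partial_t\psi=d\big(\tau_3+(A-(3+7\eps)u)\phi\big)\;.
\]

\subsection{The evolution equations}
Let $\delta\psi=\chi$, with $\pi_7\chi=X\wedge\phi$. Varying $d\phi\wedge\phi=28u\vol$ gives, as in \cite{SF24},
\begin{equation}\label{varu}
28\,\delta u\vol=-4\dv X\vol+2\,d\phi\wedge\J\chi-7u\,\phi\wedge\chi\;.
\end{equation}
The last two terms do not involve $X$. In particular, $\int_M\phi\wedge d\phi$ has variation $2\int_M\chi\wedge\J d\phi$, where $\J d\phi=3u\phi-\tau_3$. This variation vanishes for $\chi=d(Y\lrcorner\psi)$, by diffeomorphism invariance, so $\pi_7d\J d\phi=0$. Together with the derivative of $\phi\wedge\tau_3=0$, this gives
\begin{equation}\label{dtau}
\pi_7d\tau_3=3\,du\wedge\phi\;,\qquad\phi\wedge d\tau_3=|\tau_3|^2\vol\;.
\end{equation}
We use two facts from \cite{Bry05} about Bryant's map $j\colon\Lambda^3\to\operatorname{Sym}^2$, whose kernel is $\Lambda^3_7$. A variation $\delta\phi\in\Lambda^3_{27}$ changes the metric by $\frac12j(\delta\phi)$, while $\Lambda^3_7$ does not change it. Also, by \cite[Eq.\ (4.30)]{Bry05}, a coclosed structure has
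\begin{equation}\label{ric7}
\Ric=\tfrac14j(*d\tau_3)+(\text{terms quadratic in }d\phi)\;.
\end{equation}

\begin{proposition}\label{evol7}
Solutions of \eqref{flow7} satisfy \eqref{E1}--\eqref{E4}.
\end{proposition}
\begin{proof}
By \eqref{dtau} and \eqref{ric7}, the components of $\chi=\partial_t\psi$ in $\Lambda^4_1\oplus\Lambda^4_{27}$ are of the form $\Phi_0$, and $X=-7\eps\nabla u$. This gives \eqref{E1}, and \eqref{varu} gives \eqref{E3}. The same formulae show that $\partial_tg=-2\Ric+F(s,\Xi)$ for a smooth function $F$ (cf.\ \cite{Gri13}). As for the Ricci flow, it follows that
\[
\partial_t\Rm=-\nabla^*\nabla\Rm+\Rm\diamond\Rm+\nabla^2\diamond F+\Rm\diamond F\;,
\]
which is \eqref{E2}. Finally, $\Xi$ is closed, so \eqref{E4} is the Weitzenb\"ock formula with $\Psi=d^*\Xi=*d(4u\phi+\tau_3)$. By \eqref{dtau} and \eqref{ric7}, this has the stated form.
\end{proof}

\begin{proposition}\label{fixed7}
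Let $\eps\geq0$ and $A=3+7\eps$. The stationary points of \eqref{flow7} in $\V$ are the nearly parallel structures. For $\eps=0$, the flow is the negative gradient flow of $\mathcal{T}-7\int_M(u-1)^2\vol$.
\end{proposition}
\begin{proof}
At a stationary point, $\eta=\tau_3-A(u-1)\phi$ is closed. As $\psi$ is exact, $\int_M\eta\wedge\psi=0$, so $u$ has mean value $1$. Also, $\phi\wedge d\eta=0$ reads $|\tau_3|^2=28A\,u(u-1)$. Since $M$ is connected, either $u\geq1$ everywhere or $u\leq0$ everywhere. Thus $u=1$ and $\tau_3=0$. The converse is clear. The functional in the statement is $\int_M(14u-12)\vol$, and its variation is $\int_M\chi\wedge(3(u-1)\phi-\tau_3)$.
\end{proof}

\subsection{The symbol}
We extend $E$ to all positive $4$-forms by $E(\psi)=d\big(*d\phi+(A-7(1+\eps)u)\phi\big)$, with $u=\frac1{28}*(\phi\wedge d\phi)$. Set $G_\psi X=d(X\lrcorner\psi)$.
\begin{proposition}
At every closed positive $4$-form, the symbols are given by \eqref{table}.
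\end{proposition}
\begin{proof}
Write $\phi=\xi\wedge\omega+\rho$ and $\psi=\sigma-\xi\wedge\hr$, for the induced $\SU(3)$-structure on $\xi^\perp$. Put
\[
N_\xi=\xi\wedge(\R\hr\oplus\Lambda^3_6)\;,\qquad S_\xi=\R\,\xi\wedge\rho\;,\qquad T_\xi=\xi\wedge\Lambda^3_{12}\;.
\]
The symbol of $\delta u$ is $\ell(\chi)=\frac1{28}*(\phi\wedge\xi\wedge\J\chi)$, and that of $DE$ is
\[
\chi\mapsto-\xi\wedge\big(*(\xi\wedge\J\chi)-7(1+\eps)\ell(\chi)\phi\big)\;.
\]
On $N_\xi$ both vanish, since $\J(\xi\wedge X\lrcorner\psi)=\xi\wedge X\lrcorner\phi$. The form $\chi=\xi\wedge\rho=\xi\wedge\phi$ lies in $\Lambda^4_7$, so it does not change the metric. It has $\J\chi=\hr$, $*(\xi\wedge\hr)=-\rho$ and $\ell(\chi)=-\frac17$, so it is mapped to $-\eps\chi$. Finally, $\chi=\xi\wedge\gamma\in T_\xi$ lies in $\Lambda^4_{27}$. It has $\ell(\chi)=0$ and $*(\xi\wedge\J\chi)=\gamma$, so it is mapped to $-\chi$. If $\chi\neq0$, then $\delta g$ is a non-zero tensor on $\xi^\perp$, and so the symbol of $\delta\Rm$ does not vanish on $\chi$.
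\end{proof}

\subsection{The linearisation}
Let $\psi$ be nearly parallel and not isometric to the round sphere. Its Hitchin index is
\[
\Ind=\sum_{-4<\mu<0}\dim\mathcal{E}(\mu)\;,\qquad\mathcal{E}(\mu)=\{\chi\in\Omega^4_{27}\mid d*\chi=\mu\chi\}\;,
\]
and $\mathcal{E}(-4)$ is its space of infinitesimal deformations modulo $\G$. By \cite[\S4]{SF24} (cf.\ \cite[\S3]{LS25}),
\[
\Omega^4_{exact}=\G\oplus\{d(f\phi)\}\oplus\Omega^4_{27,exact}\;,
\]
the function $f$ is determined by $d(f\phi)$, and $d*$ preserves the last summand.
\begin{proposition}\label{lin7}
Let $A=3+7\eps$. Modulo $\G$, the operator $DE$ acts as $f\mapsto3f-\eps(\Delta-7)f$ on the second summand, and as $-d*(d*+4)$ on the third.
\end{proposition}
\begin{proof}
On closed forms, $E=-d\big(\J(d\phi-4\psi)+7\eps(u-1)\phi\big)$. Hence
\[
DE(\chi)=-d\J(d\J\chi-4\chi)-7\eps\,d(\delta u\,\phi)\;,\qquad4\,\delta u\,\psi=\pi_1(d\J\chi-4\chi)\;.
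\]
On the third summand, $d\J=-d*$ and $\delta u=0$. If $\chi=d(f\phi)$, then $\J\chi=-\nabla f\lrcorner\psi+3f\phi$ and $d\J\chi=3\chi-\lie_{\nabla f}\psi$. As $\pi_1\lie_X\psi=\frac47(\dv X)\psi$, we get $\delta u=\frac17(\Delta-7)f$. The claim follows, since $d\J$ preserves $\G$.
\end{proof}

\section{Short-time existence and uniqueness}

\subsection{The DeTurck trick}
Given $\vartheta_0$, consider the equation
\begin{equation}\label{gauged}
\partial_t\vartheta=E(\vartheta)-G_\vartheta G_{\vartheta_0}^*(\vartheta-\vartheta_0)-R\,d^*d\vartheta\;,
\end{equation}
where $R>0$ is a constant and the adjoints are taken in the metric of $\vartheta_0$.
\begin{proposition}\label{deturck}
Let $\eps>0$. For large $R$, the system \eqref{gauged} is strongly parabolic near $\vartheta_0$. The flows \eqref{flow6} and \eqref{flow7} have a short-time solution for all initial data.
\end{proposition}
\begin{proof}
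The system is quasilinear and of second order. At $\vartheta_0$, the symbol of the first two terms takes values in $\xi\wedge\Lambda^3$. On that subspace it is negative definite, by \eqref{table}, because the symbol of $-GG^*$ is negative definite on $N_\xi$ and zero on $N_\xi^\perp$. The symbol of the last term is $-R$ times the projection onto $(\xi\wedge\Lambda^3)^\perp$. So the total symbol is negative definite for large $R$, and \eqref{gauged} has a smooth short-time solution with $\vartheta(0)=\vartheta_0$ \cite[Ch.\ 15]{Tay11}.

Let $c=12$ in dimension six and $c=0$ in dimension seven. Then $\partial_td\vartheta=c\,d\vartheta-R\,dd^*d\vartheta$, so $\partial_t\norm{d\vartheta}^2\leq2c\norm{d\vartheta}^2$ and $\vartheta$ stays closed. Its class satisfies $\partial_t[\vartheta]=c[\vartheta]$, so $\vartheta$ stays in the space of data. Now \eqref{gauged} reads $\partial_t\vartheta=E(\vartheta)-\lie_X\vartheta$ for a smooth time-dependent vector field $X$. Pulling back by the flow of $X$ gives the solution.
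\end{proof}

\subsection{Energy estimates}
For $k\geq2$, let $P_k$ stand for any finite sum of terms
\[
\Phi_2\diamond\nabla^{i_1}W_2\diamond\dots\diamond\nabla^{i_r}W_2\;,\qquad i_1+\dots+i_r\leq k-2\;.
\]
Thus $\nabla P_k=P_{k+1}$ and $P_3\diamond P_k=P_{k+1}$. Both $\nabla^ku$ and $\nabla^{k-1}\Theta$ are of the form $P_k$.

\begin{lemma}\label{commuted}
For every $\eps\in\R$ and $k\geq2$,
\begin{align*}
\partial_t\nabla^{k-1}\Theta&=-\nabla^*(a\nabla^k\Theta)+\nabla\diamond P_k+P_k\;,\\
\partial_t\nabla^ku&=-\eps\nabla^*(\kappa\nabla^{k+1}u)+\eps\nabla\diamond P_k+\Phi_1\diamond\nabla^k\Theta+P_k\;.
\end{align*}
\end{lemma}
\begin{proof}
For a tensor $S$, we have $\partial_t\nabla S=\nabla\partial_tS+\dot\Gamma\diamond S$, where $\dot\Gamma=\nabla\diamond\partial_tg$, and
\begin{equation}\label{comm}
\nabla\nabla^*(a\nabla S)-\nabla^*(a\nabla^2S)=\nabla\diamond(\nabla a\diamond\nabla S+a\Rm\diamond S)+a\Rm\diamond\nabla S\;.
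\end{equation}
By \eqref{E1}, $\partial_tg=\Phi_2$, and more precisely $\dot\Gamma=\Phi_1\diamond\nabla^2\Theta+\eps\nabla\diamond\Phi_2+\Phi_2$. In particular $\dot\Gamma\diamond\Theta=\nabla\diamond\Phi_2+\Phi_2$, so differentiating \eqref{E2} gives the first formula for $k=2$. Differentiating \eqref{E3} once gives
\[
\partial_t\nabla u=-\eps\nabla^*(\kappa\nabla^2u)+\eps\Phi_2+\Phi_1\diamond\nabla\Theta+\Phi_1\;.
\]
Differentiating again, and using the precise form of $\dot\Gamma$, gives the second formula for $k=2$.

For the inductive step, take $S=\nabla^{k-1}\Theta$ or $S=\nabla^ku$. Then $\dot\Gamma\diamond S=P_3\diamond P_k=P_{k+1}$, and the right-hand side of \eqref{comm} is $\nabla\diamond P_{k+1}+P_{k+1}$. In the second formula this commutator comes with a factor of $\eps$. Also $\nabla(\Phi_1\diamond\nabla^k\Theta)=\Phi_1\diamond\nabla^{k+1}\Theta+P_{k+1}$.
\end{proof}

We call a structure \emph{$B$-bounded} if $|W_2|\leq B$ and $\int_M\vol\leq B$, and also $u\geq1/B$ in dimension six. Using the $L^2$-norms of the structure itself, put
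\[
U_k=\norm{\nabla^ku}^2\;,\qquad Z_k=\norm{\nabla^{k-1}\Theta}^2\;,\qquad E_k=1+U_k+Z_k\;.
\]
In the next two lemmas, constants depend only on $k$, $B$, $A$, an upper bound for $|\eps|$ and the indicated subscripts. We use Hamilton's inequalities \cite[\S12]{Ham82}: for a tensor $S$ and $0<i<m$,
\begin{equation}\label{interp}
\norm{\nabla^iS}_{L^{2m/i}}\leq C\norm{S}_{L^\infty}^{1-i/m}\norm{\nabla^mS}^{i/m}\;,\qquad\norm{\nabla^iS}\leq C\norm{S}^{1-i/m}\norm{\nabla^mS}^{i/m}\;.
\end{equation}
Their constants do not depend on the metric. By H\"older's inequality, if $S$ is bounded then any product $\nabla^{i_1}S\diamond\dots\diamond\nabla^{i_r}S$ with $\sum i_l\leq m$ has norm at most $C(1+\norm{\nabla^mS})$.

\begin{lemma}\label{tame}
A $B$-bounded structure satisfies $\norm{P_k}^2\leq CE_k$.
\end{lemma}
\begin{proof}
It suffices to bound $\norm{\nabla^{k-2}W_2}^2$ for $k\geq3$. By \eqref{interp}, only the top derivative of $\Xi$ needs an argument. Differentiate \eqref{E4} $j-1$ times, pair with $\nabla^{j-1}\Xi$ and integrate by parts. The commutators have the form $\nabla^i\Rm\diamond\nabla^{j-1-i}\Xi$, so
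\[
\norm{\nabla^j\Xi}^2\leq C\big(1+\norm{\nabla^{j-1}\Psi}^2+\norm{\nabla^{j-1}\Xi}^2+\norm{\nabla^{j-1}\Rm}^2\big)\;.
\]
Take $j=k-2$ in dimension six and $j=k$ in dimension seven. By the description of $\Psi$ in Section \ref{setup}, the right-hand side is at most $C(E_k+\norm{\nabla^{j-1}\Xi}^2)$. The last term is absorbed using \eqref{interp}.
\end{proof}

\begin{lemma}\label{energy}
Along a $B$-bounded solution, for all $\nu>0$ and $k\geq2$,
\begin{align*}
\Big|\frac{dZ_k}{dt}+2\int_Ma|\nabla^k\Theta|^2\Big|&\leq\nu Z_{k+1}+C_\nu E_k\;,\\
\Big|\frac{dU_k}{dt}+2\eps\int_M\kappa|\nabla^{k+1}u|^2\Big|&\leq\nu\big(|\eps|U_{k+1}+Z_{k+1}\big)+C_\nu E_k\;.
\end{align*}
\end{lemma}
\begin{proof}
Pair the equations of Lemma \ref{commuted} with $\nabla^{k-1}\Theta$ and $\nabla^ku$. Integrate the divergence terms by parts, and apply Lemma \ref{tame} and Young's inequality. Since $|\partial_tg|\leq C$, the variation of the norms contributes at most $CE_k$.
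\end{proof}

\subsection{The endpoint}
\begin{theorem}\label{wellposed}
The flows \eqref{flow6} and \eqref{flow7} are well-posed for all $\eps\geq0$.
\end{theorem}
\begin{proof}[Proof of existence]
By Proposition \ref{deturck}, only $\eps=0$ remains. Fix a $B$-bounded initial datum and a value of $A$. For $\eps\in(0,1]$, consider a solution that is $2B$-bounded on $[0,T)$, with $T\leq1$. Adding the inequalities of Lemma \ref{energy} for small $\nu$ gives $dE_k/dt\leq CE_k$, with $C$ independent of $\eps$. By Lemma \ref{tame}, all the norms $\norm{\nabla^jW_2}$ are uniformly bounded. As $|\partial_tg|\leq C$, the metrics are uniformly equivalent, so the Sobolev inequalities hold uniformly. Hence all the $\nabla^jW_2$ are bounded pointwise, uniformly in $\eps$.

The evolution equations then bound $\partial_tW_2$ and every $\nabla^j\partial_ts$. As in \cite[\S14]{Ham82}, $s$ is uniformly bounded in every $C^j$-norm of the initial metric, and it converges smoothly to a structure in the space of data as $t\to T$. So Proposition \ref{deturck} extends the solution past $T$. The bounds on $\partial_tW_2$ and $\partial_tg$ also show that it stays $2B$-bounded on an interval $[0,T_0]$ independent of $\eps$. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on $M\times[0,T_0]$ as $\eps\to0$. The limit is the required solution.
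\end{proof}
\begin{proof}[Proof of uniqueness]
Let $\eps\geq0$, and take two smooth solutions on $[0,T]$ with the same initial datum. In this proof, $\delta S$ is the difference between the two values of $S$, and $\delta\Gamma$ is the difference of the connections. Norms and $\nabla$ refer to the first solution, and constants may depend on both solutions. Put
\[
\mathcal{N}^2=\norm{\delta s}^2+\norm{\delta\Gamma}^2+\sum_{j\leq3}\norm{\delta\nabla^ju}^2+\sum_{j\leq2}\norm{\delta\nabla^j\Theta}^2\;.
\]
The operation $\delta$ commutes with $\nabla$ and with contractions, up to errors bounded pointwise by $C(|\delta s|+|\delta\Gamma|)$.

We claim that $\norm{\delta P_3}\leq C\mathcal{N}$. Only the terms involving $\Xi$ need attention. In both dimensions, $\norm{\delta\Psi}+\norm{\delta\Rm}\leq C(\mathcal{N}+\norm{\delta\Xi})$. Taking the difference of \eqref{E4} and pairing with $\delta\Xi$ gives
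\[
\norm{\nabla\delta\Xi}^2\leq C(\mathcal{N}^2+\norm{\delta\Xi}^2)\;.
\]
On the other hand, $\delta\Xi$ is a first order linear operator applied to $\delta\Gamma$ or to $\delta\phi$. Integrating by parts gives $\norm{\delta\Xi}^2\leq C\mathcal{N}(\norm{\nabla\delta\Xi}+\norm{\delta\Xi})$. Together, these bound $\delta\Xi$ and $\delta\nabla\Xi$ by $C\mathcal{N}$, which proves the claim in dimension six. In dimension seven, apply the first step to the first and second derivatives of \eqref{E4}. For $j=2,3$, the tensor $\nabla^{j-1}\Psi$ and the commutators involve at most $\nabla^ju$, $\nabla^{j-1}\Theta$ and $\nabla^{j-1}\Xi$. So we bound $\delta\nabla^2\Xi$ and then $\delta\nabla^3\Xi$, as needed.

The time derivatives of $s$, $\Gamma$, $u$, $\nabla u$ and $\Theta$ are of the form $P_3$, so these terms contribute at most $C\mathcal{N}^2$ to $d\mathcal{N}^2/dt$. For $k=2,3$, take differences in Lemma \ref{commuted} and argue as in Lemma \ref{energy}. Since $\eps\geq0$, for some $c>0$ we get
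\begin{align*}
\tfrac{d}{dt}\norm{\delta\nabla^{k-1}\Theta}^2&\leq-c\norm{\nabla\delta\nabla^{k-1}\Theta}^2+C\mathcal{N}^2\;,\\
\tfrac{d}{dt}\norm{\delta\nabla^ku}^2&\leq c\norm{\nabla\delta\nabla^{k-1}\Theta}^2+C\mathcal{N}^2\;.
\end{align*}
Thus $d\mathcal{N}^2/dt\leq C\mathcal{N}^2$. As $\mathcal{N}(0)=0$, the two solutions agree.
\end{proof}

\section{Non-existence}

\begin{theorem}\label{illposed}
The flows \eqref{flow6} and \eqref{flow7} are generically unsolvable for $\eps<0$. Their time reversals are generically unsolvable for every $\eps$.
\end{theorem}
\begin{proof}
Let $r=t$ for the flow and $r=-t$ for its reversal. Let $\mathcal{F}_n$ be the set of data with a smooth $n$-bounded solution for $r\in[0,1/n]$. Every datum with a smooth solution lies in some $\mathcal{F}_n$, so it suffices to prove that $\mathcal{F}_n$ is nowhere dense. For $k\geq3$, define
\[
Y_k=\begin{cases}U_k-Z_k&\text{if }r=t,\ \eps<0\;,\\ Z_k-U_k&\text{if }r=-t,\ \eps\leq0\;,\\ Z_k+U_k&\text{if }r=-t,\ \eps>0\;.\end{cases}
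\]

We first bound $Y_k$ from above on $\mathcal{F}_n$. Here constants may depend on $\eps$. In each case, Lemma \ref{energy} gives
\begin{equation}\label{growth}
\frac{dY_k}{dr}\geq c\big(|\eps|U_{k+1}+Z_{k+1}\big)-CE_k\;.
\end{equation}
By \eqref{interp}, $U_{k+1}\geq cU_k^{1+1/k}$ and $Z_{k+1}\geq cZ_k^{1+1/k}-C$. If $\eps=0$ and $Y_k>0$, then $U_k<Z_k$. So in all cases, whenever $Y_k>0$,
\[
\frac{dY_k}{dr}\geq c\,(U_k+Z_k)^{1+1/k}-C\geq c\,Y_k^{1+1/k}-C\;.
\]
If $Y_k(0)$ were large, this would force $Y_k$ to blow up before $r=1/n$. Hence $Y_k\leq C(k,n)$ on $\mathcal{F}_n$. By continuity, the same bound holds on the closure of $\mathcal{F}_n$.

Now let $\mathcal{O}$ be a non-empty open set of data, and let $\vartheta_0\in\mathcal{O}$. Choose $k\geq3$ so that $\mathcal{O}$ contains a $C^{k-1}$-neighbourhood of $\vartheta_0$. Take a local coordinate function $x$, and put $\xi=dx/|dx|$. Choose a non-zero $3$-form $\gamma$, supported in the chart, such that $dx\wedge\gamma$ is a section of $S_\xi$ if $r=t$, and of $T_\xi$ if $r=-t$. Put
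\[
\vartheta_N=\vartheta_0+N^{-k-1}d\big(\sin(Nx)\gamma\big)\;.
\]
These forms converge to $\vartheta_0$ in $C^{k-1}$ and are bounded in $C^k$. In particular, they lie in $\mathcal{O}$ for large $N$.

The tensors $\nabla^ku$ and $\nabla^{k-1}\Theta$ are quasilinear operators of order $k+1$ in $\vartheta$, whose leading coefficients depend only on its $1$-jet. The connection has order at most two, so it does not contribute to their symbols. Up to an error $O(1)$, each of them evaluated at $\vartheta_N$ equals $\pm N\sin(Nx)$ or $\pm N\cos(Nx)$ times its symbol applied to $dx\wedge\gamma$. By \eqref{table}, if $r=t$ then $U_k\geq cN^2$ and $Z_k=O(1)$ for large $N$. If $r=-t$, then $Z_k\geq cN^2$ and $U_k=O(1)$. Thus $Y_k(\vartheta_N)\to\infty$, and $\mathcal{O}$ is not contained in the closure of $\mathcal{F}_n$.
\end{proof}

We turn to $\mathcal{T}$. By \eqref{varu}, its negative gradient flow is
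\begin{equation}\label{flowT}
\partial_t\psi=d\big(u\tau_3-\tfrac54(u^2-1)\phi\big)+\tfrac12\lie_{\nabla u}\psi\;.
\end{equation}
Define an endomorphism $\kappa$ by $7\kappa(Y)\wedge\phi=\frac u2\,Y\wedge\phi+\pi_7(Y\wedge\tau_3)$. It is symmetric, by Schur's lemma. Let $\V^+\subseteq\V$ be the open set on which $u>0$ and $\kappa>0$. It contains every nearly parallel structure.
\begin{proposition}\label{Tflow}
The flow \eqref{flowT} and its time reversal are generically unsolvable on $\V^+$.
\end{proposition}
\begin{proof}
Pulling back by diffeomorphisms, we may drop the last term of \eqref{flowT}. We then repeat the proof of Proposition \ref{evol7}, and find
\[
X=7\kappa\nabla u\;,\qquad\partial_tg=-2u\Ric+F(s,\Xi)\diamond\nabla u+F'(s,\Xi)\;.
\]
So \eqref{E1}--\eqref{E4} hold with $\eps=-1$, $a=u$ and this $\kappa$, except that \eqref{E2} has an extra term $\Phi_1\diamond\nabla^3u$. Add the bounds $u\geq1/B$ and $\kappa\geq1/B$ to the definition of $B$-bounded. Since $\nabla\kappa=\Phi_1$, the proof of Lemma \ref{commuted} still applies, and the first formula gains a term $\nabla\diamond(\Phi_1\diamond\nabla^{k+1}u)$. The first inequality of Lemma \ref{energy} therefore gains $C_\nu U_{k+1}$ on the right. For small $\theta=\theta(k,n)>0$, the inequality \eqref{growth} holds for $Y_k=U_k-\theta Z_k$ if $r=t$, and for $Y_k=\theta Z_k-U_k$ if $r=-t$. The rest of the proof of Theorem \ref{illposed} is unchanged.
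\end{proof}

\section{The Hitchin index and dynamical stability}

Let $\vartheta_0$ be a nearly K\"ahler or nearly parallel structure that is not isometric to the round sphere. By Obata's theorem \cite{Oba62}, the first non-zero eigenvalue $\lambda_1$ of the scalar Laplacian exceeds $\dim M$. Put $\eps_0=12/(\lambda_1-6)$ in dimension six. In dimension seven, put $\eps_0=3/(\lambda_1-7)$ and $A=3+7\eps$. On exact forms, the linearisation of \eqref{gauged} at $\vartheta_0$ is $L=DE-GG^*$, where $G=G_{\vartheta_0}$.

\begin{theorem}\label{dynamics}
Let $\eps>\eps_0$, and fix a Sobolev index $k\geq5$.
\begin{enumerate}[label=(\roman*)]
\item The generalised eigenspaces of $L$ with positive real part have total dimension $\Ind+1$.
\item Suppose $\vartheta_0$ has no infinitesimal deformations. Then it is a hyperbolic stationary point of \eqref{gauged} on exact forms of class $H^{k+2}$. Its unstable manifold has dimension $\Ind+1$, and its stable manifold has codimension $\Ind+1$.
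\item Suppose also that $\Ind=0$. Then every smooth exact $\vartheta$ that is $H^{k+2}$-close to $\vartheta_0$ has a constant multiple for which \eqref{flow6} or \eqref{flow7} exists for all time. Modulo diffeomorphisms, this solution converges exponentially to $\vartheta_0$ in $H^{k+2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $L-R\,d^*d$ is strongly elliptic on $\Omega^4$, so it is sectorial on $H^k$, with domain $H^{k+2}$ and compact resolvent. We have $d(L-R\,d^*d)=(c-R\,dd^*)d$, and $L-c$ has exact image, with $c$ as in Proposition \ref{deturck}. So for large $\operatorname{Re}z$ the resolvent preserves exact forms. Hence $L$ is sectorial with compact resolvent on exact forms, and its generalised eigenforms are smooth.

By diffeomorphism invariance, $DE$ vanishes on $\G$, so $L$ acts on $\G$ as $-GG^*$. We claim that $z+GG^*$ is bijective on the complexification of $\G$ when $\operatorname{Re}z\geq0$. Injectivity follows by integrating by parts, since $\G\cap\ker G^*=0$. For surjectivity, put $Ph=(dh,h)$ in dimension six and $P=0$ in dimension seven. Then $GP=0$, and $\square=G^*G+PP^*$ is elliptic with $GG^*G=G\square$. Any element of $\G$ is $Gy$ with $y\perp\ker\square$, and it is the image of $G(z+\square)^{-1}y$. This proves the claim.

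For $\operatorname{Re}z\geq0$, the generalised eigenspaces of $L$ are therefore isomorphic to those of $DE$ on $\Omega^4_{exact}/\G$. Propositions \ref{lin6} and \ref{lin7} diagonalise the latter operator. On the second summand, constant functions give one positive eigenvalue. All the other eigenvalues there are negative, since $\eps>\eps_0$. On the third summand, the eigenvalue is $12-\lambda$ on $*\mathcal{E}(\lambda)$ for $\lambda>0$, or $-\mu(\mu+4)$ on $\mathcal{E}(\mu)$ for $\mu\neq0$. This proves (i). It also shows that $L$ has spectrum on the imaginary axis only if there are infinitesimal deformations.

The right-hand side of \eqref{gauged} is a smooth map from a neighbourhood of $\vartheta_0$ in the exact $H^{k+2}$ forms to the exact $H^k$ forms. We apply the saddle point theorem \cite[\S9.1]{Lun95}, which holds when the linearisation is sectorial, densely defined and has no spectrum on the imaginary axis. It states that the local stable and unstable sets are Lipschitz graphs over the corresponding spectral subspaces, tangent to them at $\vartheta_0$, and that solutions on the stable set converge exponentially. This gives (ii).

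For (iii), note that $d^*\vartheta_0$ is a multiple of $\hr$ or of $\phi$, so $G^*\vartheta_0=0$. Thus $\vartheta_0$ spans the unstable subspace of $L$, and the stable manifold is the graph of a continuous real function over a complement to $\R\vartheta_0$. By the intermediate value theorem, the ray through any nearby $\vartheta$ meets this graph. The resulting solution of \eqref{gauged} is smooth, by parabolic regularity. We pull it back as in Proposition \ref{deturck}.
\end{proof}

\begin{corollary}\label{homog}
Part (iii) of Theorem \ref{dynamics} applies to the homogeneous nearly K\"ahler structures on $\C P^3$ and $S^3\times S^3$.
\end{corollary}
\begin{proof}
They have $\mathcal{E}(12)=0$ by \cite{MS10}, and $\Ind=0$ by \cite[Prop.\ 6.3]{KL20} (cf.\ \cite{SF24}).
\end{proof}
By contrast, both are unstable as Einstein metrics, with co-index $b^2+b^3>0$ \cite{Sch22}.

\begin{remark}
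The threshold $\eps_0$ is sharp. For $0<\eps<\eps_0$, the first eigenfunctions give further unstable directions. For $\eps=0$, every function does, with eigenvalue $6$ or $3$. So the gradient flow of $\mathcal{Q}$ itself has infinitely many unstable directions modulo diffeomorphisms. They are not counted in \cite{SF24}, because the corresponding eigenforms lie outside the slice used there.
\end{remark}

\section{Outlook}

Our non-linear stability statements exclude the round spheres and structures with infinitesimal deformations, such as the flag manifold $\SU(3)/T^2$. One would need a centre manifold analysis to treat them. It would also be interesting to know whether $\lambda_1-\dim M$ has a uniform positive lower bound on non-round examples, since a single value of $\eps$ would then detect the Hitchin index everywhere. Finally, when the index is positive, the unstable manifold in Theorem \ref{dynamics} contains ancient solutions other than rescalings. We do not know how they behave at late times.

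\appendix
\section{The Hitchin gradient flow on symplectic manifolds}\label{symplectic}

Let $(M^6,\omega)$ be symplectic, and let $\Lambda$ denote contraction with $\omega$. A closed primitive positive $3$-form can be written as $\varrho=u\rho$, with $u>0$ and $(\omega,\rho)$ an $\SU(3)$-structure. Fei and Phong \cite{FP21} consider, up to a constant rescaling of time,
\begin{equation}\label{FP}
\partial_t\varrho=d\Lambda d\big(u^\eps\widehat\varrho\,\big)\;.
\end{equation}
The case $\eps=2$ is the Type IIA flow, which is well-posed by \cite{FPPZ21}. The case $\eps=0$ is the gradient flow of Hitchin's volume functional.
\begin{theorem}
The flow \eqref{FP} of closed primitive positive $3$-forms is well-posed for all $\eps\geq0$.
\end{theorem}
\begin{proof}
Since $d\omega=0$, equation \eqref{Theta} becomes $\Theta=u\tau\wedge\omega$. Then $\partial_t(u\rho)=\frac13d\beta$, with $\beta$ given by \eqref{beta} for $q=0$, while $\omega$ and $\vol$ are fixed. The proof of Proposition \ref{evol6}, with $q=0$, gives \eqref{E1}--\eqref{E4}. So the proof of Theorem \ref{wellposed} applies, once we know existence for $\eps>0$.

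Let $\pi$ be the projection onto primitive $3$-forms, and put $h=-\langle\varrho-\varrho_0,\hr_0\rangle$. The adjoints and inner products are those of the initial structure. The operator $d\Lambda d$ preserves primitive $3$-forms, so we may consider the following system on that bundle:
\[
\partial_t\varrho=d\Lambda d\big(u^\eps\widehat\varrho+h\varrho\big)-R\,\pi d^*d\varrho\;.
\]
At $\varrho_0$, the symbol of the first term takes values in the space of primitive forms annihilated by $\xi\wedge$. This space is the orthogonal sum
\[
\R\,\xi\wedge(\xi\lrcorner\rho)\ \oplus\ \R\,\xi\wedge(\xi\lrcorner\hr)\ \oplus\ \xi\wedge\Lambda^2_-H\;.
\]
By \eqref{alg}, $\Lambda(\xi\wedge\hr)=\xi\lrcorner\rho$ and $\Lambda(\xi\wedge\rho)=-\xi\lrcorner\hr$, and the symbol acts on the three summands as $-\frac\eps2u^\eps$, $-2u$ and $-u^\eps$. The symbol of $-\pi d^*d$ is zero on this space and negative definite on its complement. So the system is strongly parabolic for large $R$, and has a short-time solution. Since $\partial_t\norm{d\varrho}^2=-2R\norm{\pi d^*d\varrho}^2$, the form $\varrho$ stays closed. Then $d\Lambda d(h\varrho)$ is the Lie derivative of $\varrho$ along the Hamiltonian vector field of $\pm h$. We remove it by pulling back by symplectomorphisms.
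\end{proof}

\begin{thebibliography}{FPPZ21}
\bibitem[Bry05]{Bry05} R.~Bryant. Some remarks on $G_2$-structures, 2005. arXiv:math/0305124.
\bibitem[BV07]{BV07} L.~Bedulli and L.~Vezzoni. The Ricci tensor of $SU(3)$-manifolds. \emph{J. Geom. Phys.}, 57:1125--1146, 2007.
\bibitem[BX11]{BX11} R.~Bryant and F.~Xu. Laplacian flow for closed $G_2$-structures: short time behavior, 2011. arXiv:1101.2004.
\bibitem[CM26]{CM26} G.~Catino and C.~Mantegazza. Short-time existence for the Schouten flow, 2026. arXiv:2609.06503.
\bibitem[DP26]{DP26} S.~Dwivedi and S.~T. Pindiprolu. Coupled flows in $G_2$ geometry: preservation, existence and stability, 2026. arXiv:2611.24090.
\bibitem[Fos17]{Fos17} L.~Foscolo. Deformation theory of nearly K\"ahler manifolds. \emph{J. London Math. Soc.}, 95:586--612, 2017.
\bibitem[FP21]{FP21} T.~Fei and D.~H. Phong. Symplectic geometric flows, 2021. arXiv:2111.14048.
\bibitem[FPPZ21]{FPPZ21} T.~Fei, D.~H. Phong, S.~Picard, and X.~Zhang. Geometric flows for the Type IIA string. \emph{Camb. J. Math.}, 9, 2021. arXiv:2011.03662.
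\bibitem[Gri13]{Gri13} S.~Grigorian. Short-time behaviour of a modified Laplacian coflow of $G_2$-structures. \emph{Adv. Math.}, 248:378--415, 2013.
\bibitem[Ham82]{Ham82} R.~S. Hamilton. Three-manifolds with positive Ricci curvature. \emph{J. Differential Geom.}, 17:255--306, 1982.
\bibitem[Hit00]{Hit00} N.~Hitchin. The geometry of three-forms in six and seven dimensions, 2000. arXiv:math/0010054.
\bibitem[Hit01]{Hit01} N.~Hitchin. Stable forms and special metrics, 2001. arXiv:math/0107101.
\bibitem[KL20]{KL20} S.~Karigiannis and J.~D. Lotay. Deformation theory of $G_2$ conifolds. \emph{Comm. Anal. Geom.}, 28:1057--1210, 2020.
\bibitem[KMT12]{KMT12} S.~Karigiannis, B.~McKay, and M.-P. Tsui. Soliton solutions for the Laplacian co-flow of some $G_2$-structures with symmetry. \emph{Differential Geom. Appl.}, 30:318--333, 2012.
\bibitem[Kot14]{Kot14} B.~Kotschwar. An energy approach to the problem of uniqueness for the Ricci flow. \emph{Comm. Anal. Geom.}, 22:149--176, 2014.
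\bibitem[LS25]{LS25} J.~D. Lotay and J.~R. Stein. Nearly $G_2$-manifolds and $G_2$-Laplacian co-flows, 2025. arXiv:2505.14121.
\bibitem[Lun95]{Lun95} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.
\bibitem[MS10]{MS10} A.~Moroianu and U.~Semmelmann. The Hermitian Laplace operator on nearly K\"ahler manifolds. \emph{Comm. Math. Phys.}, 294:251--272, 2010.
\bibitem[Oba62]{Oba62} M.~Obata. Certain conditions for a Riemannian manifold to be isometric with a sphere. \emph{J. Math. Soc. Japan}, 14:333--340, 1962.
\bibitem[Sch22]{Sch22} P.~Schwahn. Coindex and rigidity of Einstein metrics on homogeneous Gray manifolds. \emph{J. Geom. Anal.}, 32, 2022.
\bibitem[SF24]{SF24} E.~Sol\'e-Farr\'e. Stability of nearly K\"ahler and nearly parallel $G_2$-manifolds, 2024. arXiv:2410.21103.
\bibitem[Tay11]{Tay11} M.~E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Springer, second edition, 2011.
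\end{thebibliography}
\end{document}
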